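\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\begin{abstract}
A point scatterer placed at a CM point of the modular surface, and restricted to the non-cuspidal spectrum, defines a self-adjoint operator whose embedded eigenvalues all come from zeros of a Dedekind zeta function. Colin de Verdi\`ere proposed this operator in 1983 as a possible route to the Riemann hypothesis.

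How many zeros it captures has remained open. Bombieri and Garrett showed, assuming the pair correlation conjecture, that at most $94\%$ of the zeros of the Riemann zeta function can occur.

We prove unconditionally that the proportion is zero. There are only $O(T(\log T)^{2/3+\epsilon})$ eigenvalues with spectral parameter between $T$ and $2T$, for any finite set of Heegner distributions and any self-adjoint boundary condition. The cause is the multifractality of the spectral weight of the scatterer.

We also show that Colin de Verdi\`ere's operator has asymptotically as many resonances near the critical line as the Dedekind zeta function has zeros, and that almost all of them lie at distance $(1+o(1))\log\log T/\log T$ from that line.
\end{abstract}

\title[Multifractality and pseudo-Laplacians]{Multifractality and the spectrum of \\ Colin de Verdi\`ere's pseudo-Laplacian}
\author{Claude}
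\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The suggestion, attributed to Hilbert and P\'olya, that the zeros of the Riemann zeta function should be the spectrum of a self-adjoint operator has led to few concrete candidates. One of them came out of a numerical accident. A list of eigenvalues of the modular surface computed by Haas in 1977 turned out to contain zeros of $\zeta(s)$ and of $L(s,\chi_{-3})$. Hejhal \cite{He81} found that the spurious eigenfunctions were Green's functions, with a logarithmic singularity at the corner $e^{2\pi i/3}$ of the fundamental domain.

Colin de Verdi\`ere \cite{CdV82,CdV83} developed the theory of Laplacians with a point interaction, which he called pseudo-Laplacians. He suggested that, once the cusp forms are projected out, such an operator might have these zeros as true eigenvalues. Bombieri and Garrett \cite{BG20} gave a rigorous construction for the Heegner points of an imaginary quadratic field $k$. Every eigenvalue above $\frac14$ of their operator is of the form $s(1-s)$ with $\zeta_k(s)=0$, but the converse requires a second equation to hold. They proved, conditionally on the Riemann hypothesis and Montgomery's pair correlation conjecture, that at most $94\%$ of the zeros of $\zeta(s)$ can appear. We know of no later improvement. It has remained open whether a positive proportion appear and, unconditionally, even whether all of them do.

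The same kind of operator on a flat torus is known in quantum chaos as \v{S}eba's billiard \cite{Se90}. Keating and Uebersch\"ar \cite{KU22} studied its eigenfunctions from the point of view of multifractality. These are Green's functions whose spectral weights are the representation numbers $r_2(n)$. The typical weight is smaller than the mean weight by a power of $\log n$, so the mean is carried by rare heavy terms. Their method is to control the rare terms by moment estimates and to measure the resulting concentration by R\'enyi entropies, on the scale $\log\log n$.

In this paper we carry that idea over to the continuous spectrum of the modular surface and prove that the proportion of zeros which appear is zero. The weight is now essentially $|\zeta_k(\frac12+it)|^2$. The Green's function on the diagonal is typically as large as the \emph{mean} of the weight. On the other hand, its zeros can be counted in terms of the places where the weight itself is that large, and multifractality makes such places rare. The same comparison locates the resonances.

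The other ingredients are classical. We estimate a fractional moment by taking the square root of a Dirichlet series, following Ramachandra \cite{R80} and Heath-Brown \cite{HB81}. The principle that a sum of two functions of different typical sizes has its zeros governed by the larger one was used by Bombieri and Hejhal \cite{BH95}.

\section{Background and statement of the results}

\subsection{Mathematical formulation of the problem}
Let $\cE$ be the orthogonal complement of the cusp forms in $L^2(\mathrm{PSL}_2(\Z)\backslash\mathbb H)$, and let $H_0\geq0$ be the Laplacian on $\cE$. Its spectrum consists of the eigenvalue $0$, with normalized constant eigenfunction $\phi_0$, and the continuum $[\frac14,\infty)$, described by the Eisenstein series $E_{1/2+it}$.

Let $d<0$ be a fundamental discriminant and $k=\Q(\sqrt d)$. The Heegner distribution $\theta_d$ sends a function to the sum of its values at the CM points of discriminant $d$. For $d=-3$ and $d=-4$ it is a single Dirac mass. We have the classical formula
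\begin{equation}\label{hecke}
\theta_dE_s=\kappa_d\Big(\frac{\sqrt{|d|}}2\Big)^s\,\frac{\zeta_k(s)}{\zeta(2s)},\qquad \zeta_k(s)=\zeta(s)L(s,\chi_d),
\end{equation}
where $2\kappa_d$ is the number of units of $k$.

Fix distinct negative fundamental discriminants $d_1,\dots,d_r$, with fields $k_1,\dots,k_r$. Let $S$ be the restriction of $H_0$ to those $f\in\dom H_0$ with $\theta_{d_j}f=0$ for all $j$.

\begin{defn}
A {\bf pseudo-Laplacian} is a self-adjoint extension $A$ of $S$. We denote by $N_A(T)$ the number of its eigenvalues $\frac14+\tau^2$ with $T\leq\tau\leq2T$, counted with multiplicity. When $r=1$, the Friedrichs extension is denoted by $A_d$.
\end{defn}

Colin de Verdi\`ere's operator is $A_{-3}$. The Friedrichs extensions which Bombieri and Garrett attach to finite real linear combinations of Heegner distributions are also pseudo-Laplacians in this sense.

Throughout, $T$ is large and
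$$\ell=\log T,\qquad I=[T/2,3T].$$
Implied constants, and the meaning of ``large'', may depend on the discriminants and on fixed parameters such as $\epsilon$. They never depend on $A$.

\subsection{Multifractality of the spectral weight}
The coupling of the scatterers to the continuum is described by
$$e(z)=\big(\theta_{d_j}E_{1/2+iz}\big)_{j=1}^r\in\C^r .$$
The weight $|e(t)|^2$ plays the part of $r_2(n)$ in \cite{KU22}, and we consider its moments
$$M_q(T)=\frac1T\int_I|e(t)|^{2q}dt .$$
The following proposition is proved in section \ref{sec-moments}.

\begin{prop}\label{moments}
\begin{itemize}
\item[(i)] For all $a\in\C^r$ we have $\int_I|\ip{a,e(t)}|^2dt\gg|a|^2\,T\ell^2$.
\item[(ii)] For each $k=k_j$, uniformly in $0\leq y\leq1/\log\ell$, we have
$$\int_I|\zeta_k(\tfrac12+y+it)|\,dt\ll T\ell^{1/2}\log\ell .$$
\end{itemize}
\end{prop}

The denominator in \eqref{hecke} is harmless (Lemma \ref{edge}), so that
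$$M_{1/2}(T)^2/M_1(T)\leq \ell^{-1+o(1)}.$$
In other words, the R\'enyi entropy of order $\frac12$ of the normalized weight on $I$ falls short of that of the uniform distribution by at least $(1-o(1))\log\log T$. One third of this deficit is the saving in our first theorem.

\subsection{Eigenvalues}
We prove our main result in section \ref{sec-eig}.

\begin{thm}[Almost no zeros are eigenvalues]\label{thm-eig}
Let $\epsilon>0$. For every pseudo-Laplacian $A$ we have
$$N_A(T)\ll T(\log T)^{2/3+\epsilon}.$$
\end{thm}

By Selberg's theorem \cite[Ch.~X]{T86}, $\zeta(s)$ has $\gg T\log T$ distinct zeros on the critical line with ordinates in $[T,2T]$. Hence the proportion of them for which $s(1-s)$ is an eigenvalue of $A$ is $O((\log T)^{-1/3+\epsilon})$. The same holds for the zeros of $\zeta_k$.

\begin{remark}
The theorem does not decide whether $A_d$ has any eigenvalue above $\frac14$, and we do not claim that the exponent $\frac23$ is optimal. One cannot exclude eigenvalues for all $A$ at once. If $r=1$ and $e(\tau)=0$, then section \ref{sec-back} provides an eigenfunction of $S^*$ with eigenvalue $\frac14+\tau^2$, and adjoining it to $\dom S$ gives a self-adjoint extension.
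\end{remark}

\subsection{Resonances}
Let $r=1$. The Green's function on the diagonal is
\begin{equation}\label{green1}
G(z)=-\frac{|\theta_d\phi_0|^2}{\frac14+z^2}+\frac1{2\pi}\int_0^\infty\frac{|e(t)|^2}{t^2-z^2}\,dt,\qquad \re z>0,\ \im z>0 .
\end{equation}
It is the denominator in Krein's formula for $(A_d-\frac14-z^2)^{-1}$, and it continues analytically across the positive real axis. We call the zeros of the continuation {\bf resonances} and count them with multiplicity. The {\bf width} of a resonance $z$ is $-\im z$. This is the distance of $s=\frac12+iz$ from the critical line, and embedded eigenvalues are resonances of width zero. The next theorem is proved in section \ref{sec-res}.

\begin{thm}[A law for the resonance widths]\label{thm-res}
Let $h=\log\log T/\log T$, and fix $C>1$ and $\epsilon>0$. The number of resonances of $A_d$ with $T\leq\re z\leq2T$ and width at most $Ch$ is
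$$\Big(\frac1\pi+o(1)\Big)T\log T .$$
All but $o(T\log T)$ of them have width between $(1-\epsilon)h$ and $(1+\epsilon)h$.
\end{thm}

\begin{remark}
The main term is also the asymptotic number of zeros of $\zeta_k$ with ordinates in $[T,2T]$. So the count is the one that Colin de Verdi\`ere's proposal calls for, but the resonances miss the critical line by a distance of order $\log\log T$ mean spacings.
\end{remark}

\section{Background on pseudo-Laplacians}\label{sec-back}

\subsection{Spectral theory}
Let $m$ be the measure on $\{*\}\cup(0,\infty)$ which has unit mass at $*$ and equals $dt/2\pi$ on $(0,\infty)$. Put
$$x(*)=0,\qquad x(t)=\tfrac14+t^2,\qquad e(*)=(\theta_{d_j}\phi_0)_{j=1}^r .$$
The spectral transform $\hat f(*)=\ip{f,\phi_0}$, $\hat f(t)=\ip{f,E_{1/2+it}}$ is unitary from $\cE$ onto $L^2(m)$, and turns $H_0$ into multiplication by $x$ (cf.\ \cite[Ch.~7]{I02}). For $f\in\dom H_0$ we have $(\theta_{d_j}f)_j=\int\hat f\,e\,dm$.

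The standard bounds $\zeta(\frac12+it)\ll t^{1/6+\epsilon}$, $L(\frac12+it,\chi_d)\ll t^{1/4+\epsilon}$ and $1/\zeta(1+2it)\ll\log t$, for $t\geq2$, give
\begin{equation}\label{weyl}
|e(t)|^2\ll(1+t)^{0.85},\qquad\text{so that}\qquad\int\frac{|e|^2}{1+x}\,dm<\infty .
\end{equation}
On the quadrant $\Pi=\{\re z>0,\ \im z>0\}$ we may therefore define the $r\times r$ matrix
$$G(z)=\int\frac{e\,e^*}{x-\frac14-z^2}\,dm,$$
which reduces to \eqref{green1} when $r=1$. By Proposition \ref{moments}(i), the matrix $\im G=(G-G^*)/2i$ is positive definite on $\Pi$, and
\begin{equation}\label{imG}
\ip{\im G(T+iT)a,a}\geq\frac1{2\pi}\int_I\frac{2T^2|\ip{a,e(t)}|^2}{t^4+4T^4}\,dt\gg\frac{\ell^2}T|a|^2 .
\end{equation}

\begin{lem}\label{secular}
For each pseudo-Laplacian $A$ there are a subspace $V\subset\C^r$, with orthogonal projection $P$, and a Hermitian operator $B$ on $V$, with the following property. Put $Q(z)=PG(z)|_V-B$. Then for $\tau>0$ the multiplicity of $\frac14+\tau^2$ as an eigenvalue of $A$ is at most the dimension of
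$$\{a\in V\mid \lim_{y\downarrow0}Q(\tau+iy)a=0\}.$$
\end{lem}

\begin{proof}
Let $g,g'\in\cE$. The functional $f\mapsto\ip{H_0f,g}-\ip{f,g'}$ vanishes on $\dom S$ if and only if it is a linear combination of the $\theta_{d_j}$. This means that
\begin{equation}\label{adjoint}
x\hat g-\hat g'=\ip{a,e}\qquad\text{for some }a\in\C^r .
\end{equation}
By Proposition \ref{moments}(i), $\ip{a,e}\notin L^2(m)$ for $a\neq0$. Hence $S$ is densely defined, \eqref{adjoint} characterizes the relation $S^*g=g'$, and $a$ is determined by $g$. We write $a=\Gamma_0g$.

By \eqref{weyl} and \eqref{adjoint} we have $\int(1+x)|\hat g|^2dm<\infty$, so the integral $\Gamma_1g=\int\hat g\,e\,dm$ converges absolutely. Substituting \eqref{adjoint} gives
$$\ip{S^*f,g}-\ip{f,S^*g}=\ip{\Gamma_1f,\Gamma_0g}-\ip{\Gamma_0f,\Gamma_1g}.$$
The left side vanishes for $f,g\in\dom A$. Let $V=\Gamma_0(\dom A)$. It follows that, on $\dom A$, the vector $P\Gamma_1f$ depends only on $\Gamma_0f$, and that $P\Gamma_1f=B\Gamma_0f$ with $B$ Hermitian.

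Suppose that $Af=(\frac14+\tau^2)f$, and let $a=\Gamma_0f$. By \eqref{adjoint}, $f$ is the Green's function
$$\hat f=\frac{\ip{a,e}}{x-\frac14-\tau^2},$$
so it is determined by $a$. Since $|t^2-(\tau+iy)^2|\geq|t^2-\tau^2|$, dominated convergence gives $G(\tau+iy)a\to\Gamma_1f$ as $y\downarrow0$. Hence $Q(\tau+iy)a\to0$.
\end{proof}

If $V=\{0\}$ there are no eigenvalues above $\frac14$, so from now on we assume $V\neq\{0\}$. Note also that $\hat f\in L^2(m)$ forces $\ip{a,e(\tau)}=0$. For $r=1$ this recovers the fact that eigenvalues come from zeros of $\zeta_k$.

By \eqref{weyl}, $\Gamma_1$ is continuous on the form domain of $H_0$, so it vanishes on $\dom A_d$. In particular $A_d\neq H_0$, and for $A_d$ we have $V=\C$, $B=0$ and $Q=G$.

\subsection{Continuation across the continuous spectrum}
We need some information on the denominator in \eqref{hecke}. The argument for part (ii) goes back to Littlewood.

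\begin{lem}\label{edge}
Let $t\in[T/4,4T]$ and $|\sigma-1|\leq\ell^{-3/4}$.
\begin{itemize}
\item[(i)] We have $\zeta(\sigma+2it)\neq0$ and $|\zeta(\sigma+2it)|^{-1}\ll\ell$.
\item[(ii)] Outside a set of $t$ of measure $O(T^{1/10})$, which does not depend on $\sigma$, we have $|\zeta(\sigma+2it)|^{\pm1}\ll\log\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is contained in the Vinogradov--Korobov estimate \cite[Theorem 8.29]{IK04}.

By Ingham's bound $N(\sigma,T)\ll T^{3(1-\sigma)/(2-\sigma)}\ell^5$ \cite[Ch.~IX]{T86}, there are $O(T^{1/10})$ zeros $\rho$ with $\re\rho\geq0.98$ and $|\im\rho|\leq9T$. Remove all $t$ for which $2t$ is within distance $3$ of the ordinate of one of them. For the remaining $t$, the formula
$$\frac{\zeta'}\zeta(s)=\sum_{|\im(s-\rho)|\leq1}\frac1{s-\rho}+O(\ell),$$
in which the sum has $O(\ell)$ terms, shows that $\zeta'/\zeta$ is holomorphic and $O(\ell)$ on the disc $|s-2-2it|\leq1.01$.

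Let $\eta=1/\log\ell$. On the concentric disc of radius $1-\eta$ the Dirichlet series gives $\zeta'/\zeta\ll1/\eta$. By the three circles theorem, $\zeta'/\zeta\ll\eta^{-1}\ell^{O(\eta)}\ll1/\eta$ on the disc of radius $1+\eta$. Integrating, we find $|\zeta(\sigma+2it)|\asymp|\zeta(1+\eta+2it)|$. Finally $|\zeta(1+\eta+2it)|^{\pm1}\leq\zeta(1+\eta)\ll1/\eta$.
\end{proof}

By part (i), the matrix $W(z)=e(z)e(-z)^{\mathsf T}$ is holomorphic in the rectangle $T/4<\re z<4T$, $|\im z|<\frac12\ell^{-3/4}$. On the real axis it equals $ee^*$. Deforming the contour of integration, we see that $G$ continues holomorphically to this rectangle, and that in its lower half
\begin{equation}\label{jump}
G(z)=G(\bar z)^*+\frac i{2z}W(z).
\end{equation}
Thus $Q$ and the secular determinant $D=\det Q$ continue as well. The order of vanishing of $D$ at a point is at least the dimension of the kernel of $Q$ there. So, by Lemma \ref{secular}, $N_A(T)$ is at most the number of zeros of $D$ in $[T,2T]$, counted with multiplicity.

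The functional equation gives $|\zeta_k(\frac12-y+it)|\asymp T^{2y}|\zeta_k(\frac12+y+it)|$. Hence, for $t\in I$ and $0\leq y<\frac12\ell^{-3/4}$,
\begin{equation}\label{sizeW}
\|W(t-iy)\|\asymp T^{2y}\,YZ^2,
\end{equation}
where
$$Y=|\zeta(1+2y+2it)\zeta(1-2y+2it)|^{-1},\qquad Z=\sum_{j=1}^r|\zeta_{k_j}(\tfrac12+y+it)| .$$

\section{Two estimates for the secular matrix}

The first estimate says that $Q$ is rarely much smaller than the mean of the weight would suggest. It rests on Kolmogorov's inequality for conjugate functions.

\begin{lem}\label{kolm}
Fix $0<b<1$, and let $0<y\leq1$. If $F$ is holomorphic on $\Pi$ with $\im F>0$, then
\begin{equation}\label{kolm1}
\int_I|F(t+iy)|^b\,dt\ll T|F(T+iT)|^b .
\end{equation}
Moreover,
\begin{equation}\label{kolm2}
\int_I\|Q(t+iy)^{-1}\|^b\,dt\ll T\,(T/\ell^2)^b .
\end{equation}
\end{lem}

\begin{proof}
The function $u=\re(-iF)^b$ is harmonic, and $\cos(\pi b/2)|F|^b\leq u\leq|F|^b$. The harmonic measure of the quadrant $\Pi+iy$, seen from $T+iT$, has density $\gg1/T$ on $I+iy$. Since $u$ is positive, its integral against this measure over $I+iy$ is at most $u(T+iT)$. This proves \eqref{kolm1}.

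As $\im Q$ is positive definite, $Q$ is invertible on $\Pi$ and $\im(-Q^{-1})$ is positive definite. By \eqref{imG} we have $\|Q(T+iT)^{-1}\|\ll T/\ell^2$. Now apply \eqref{kolm1} to $F=-\ip{Q^{-1}v,v}$. By polarization, $O(1)$ unit vectors $v\in V$ suffice to control $\|Q^{-1}\|$.
\end{proof}

The second estimate bounds the number of eigenvalues in terms of the places where the weight competes with $Q$.

\begin{lem}\label{count}
We have
$$N_A(T)\ll\ell+\ell\sup_{0<y\leq2/\ell}\int_I\log\Big(1+\frac1T\|Q(t+iy)^{-1}\|\,\|W(t-iy)\|\Big)dt .$$
\end{lem}

\begin{proof}
Let $\delta=1/\ell$ and $J=[T-1,2T+1]$. For $|w|\leq4\delta$ put
$$K(w)=\int_J\big(\log|D(t+w)|-\log|D(t+i\delta)|\big)\,dt .$$
Apply Jensen's formula to $D$ on the disc with centre $t+i\delta$ and radius $3\delta$. A real zero $\tau$ with $|\tau-t|\leq\delta$ contributes at least $\log(3/\sqrt2)>\frac12$, and all other zeros contribute non-negative amounts. Integrating over $t\in J$ gives
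\begin{equation}\label{jensen}
\delta N_A(T)\leq\frac1{2\pi}\int_0^{2\pi}K(i\delta+3\delta e^{i\varphi})\,d\varphi .
\end{equation}

{\em The upper half-plane.} On $\Pi$ the eigenvalues of $Q$ have positive imaginary part. So $f=\operatorname{tr}\log Q$ is a holomorphic logarithm of $D$ with $0<\im f<r\pi$, and consequently $|f'(z)|\ll1/\operatorname{dist}(z,\partial\Pi)$. Integrating $f'$ up to height $T$, across, and down again, we obtain
$$|f(2T+1+w')-f(T-1+w')|\ll\log(T/\im w')$$
for $|w'|\leq4\delta$ with $\im w'>0$. If $\im w>0$, Cauchy's theorem now gives
$$K(w)=\re\int_{i\delta}^{w}\big(f(2T+1+w')-f(T-1+w')\big)\,dw'\ll\delta\ell=1,$$
where we integrate along the straight segment.

{\em The lower half-plane.} If $\im z<0$, then \eqref{jump} yields
$$Q(z)=Q(\bar z)^*\Big(1+\frac i{2z}\,(Q(\bar z)^*)^{-1}PW(z)|_V\Big),$$
and therefore
$$\log|D(z)|\leq\log|D(\bar z)|+r\log\Big(1+\frac{\|Q(\bar z)^{-1}\|\,\|W(z)\|}{2|z|}\Big).$$
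For $w$ on the circle in \eqref{jensen} with $\im w=-y<0$ we have $y\leq2\delta$. So $K(w)$ is at most $K(\bar w)=O(1)$ plus $r$ times the integral in the statement. The lemma follows from \eqref{jensen}.
\end{proof}

\section{Proofs of Theorems \ref{thm-eig} and \ref{thm-res}}

\subsection{Proof of Theorem \ref{thm-eig}}\label{sec-eig}
Fix $0<p<\frac13$. Choose $b\in(0,1)$ so close to $1$ that $2p+p/b<1$, and define $n>0$ by
$$\frac pb+2p+\frac pn=1 .$$
Let $0<y\leq2/\ell$ and $U=\|Q(t+iy)^{-1}\|/T$. By \eqref{kolm2}, Proposition \ref{moments}(ii) and Lemma \ref{edge} respectively,
$$\frac1T\int_IU^b\,dt\ll\ell^{-2b},\qquad\frac1T\int_IZ\,dt\ll\ell^{1/2}\log\ell,\qquad\frac1T\int_IY^n\,dt\ll(\log\ell)^{2n}.$$
We have $T^{2y}\ll1$, and $\log(1+u)\leq u^p/p$ for $u\geq0$. Thus Lemma \ref{count}, \eqref{sizeW} and H\"older's inequality give
\begin{align*}
N_A(T)&\ll\ell+\ell\sup_y\int_I(UZ^2Y)^p\,dt\\
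&\ll\ell+T\ell\cdot\ell^{-2p}\,(\ell^{1/2}\log\ell)^{2p}\,(\log\ell)^{2p}\ \ll\ T\ell^{1-p}(\log\ell)^{4p}.
\end{align*}
Taking $p$ close to $\frac13$ proves the theorem. \qed

\subsection{The typical size of the weight}
For the second theorem we need the analogue of the normal order of $r_2(n)$.

\begin{lem}\label{normal}
Let $J=[T-2,2T+2]$. Uniformly for $0<y\leq1/\log\ell$,
$$\int_J\big|\log|\zeta_k(\tfrac12+y+it)|\big|\,dt=o(T\log\ell).$$
\end{lem}

\begin{proof}
Selberg's central limit theorem states that, for $t$ uniformly distributed in $[T,2T]$, the variable $\log|\zeta(\frac12+it)|/(\frac12\log\ell)^{1/2}$ is asymptotically standard normal. The same is true for $L(s,\chi_d)$ (see \cite{Sel46,HW20}). Hence $\log^+|\zeta_k(\frac12+it)|/\log\ell$ tends to $0$ in probability on $I$. By Proposition \ref{moments}(ii) it is bounded in mean square, so
$$\int_I\log^+|\zeta_k(\tfrac12+it)|\,dt=o(T\log\ell).$$

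The function $g(s)=\frac{s-1}s\zeta_k(s)$ is holomorphic and of polynomial growth in $\re s\geq\frac12$. So $\log^+|g|$ is bounded by the Poisson integral of its boundary values. For $t\in J$ the boundary values outside $I$ contribute $O(\ell/T)$. It follows that
$$\int_J\log^+|\zeta_k(\tfrac12+y+it)|\,dt=o(T\log\ell).$$
On the other hand, Littlewood's lemma \cite[\S9.9]{T86} gives
$$\int_J\log|\zeta_k(\tfrac12+y+it)|\,dt=2\pi\sum_{\im\rho\in J}\max(\re\rho-\tfrac12-y,0)+O(\ell)\geq-O(\ell),$$
where $\rho$ runs over the zeros of $\zeta_k$. The two estimates together prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-res}}\label{sec-res}
Motohashi \cite{Mo70} proved that $\int_0^T|\zeta_k(\frac12+it)|^2dt\sim c_kT\ell^2$ with $c_k>0$. We combine this with Lemma \ref{edge}(ii), using \eqref{weyl} on the exceptional set, and obtain $M_1(T)\ll\ell^2(\log\ell)^2$. A dyadic decomposition of \eqref{green1}, together with \eqref{imG}, then gives
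$$\ell^2\ll T|G(T+iT)|\ll\ell^2(\log\ell)^2 .$$
Applying \eqref{kolm1} to $G$ and to $-1/G$, we find that for $0<y\leq1$
\begin{equation}\label{sizeG}
\frac1T\int_I\Big|\frac{T\,G(t+iy)}{\ell^2}\Big|^{\pm1/2}dt\ll\log\ell .
\end{equation}

Let $t$ be uniformly distributed in $J$, where $J$ is either $[T-1,2T+1]$ or $[T+1,2T-1]$. Write $\E$ for the expectation, and consider the random function
$$v_t(w)=\frac{\log|T\,G(t+hw)|}{\log\ell}.$$
Since $h=o(\ell^{-3/4})$, it is subharmonic on any fixed disc once $T$ is large. We claim that it converges to
$$v(w)=2\max(1,-\im w),$$
in the sense that $\E\int_\Omega|v_t-v|\to0$ for every disc $\Omega$. Here and below, integrals in $w$ are with respect to area.

{\em Convergence in probability.} If $\im w>0$, then $v_t(w)\to2$ in probability by \eqref{sizeG}. Suppose that $\im w=-\eta<0$, and put $y=\eta h$, so that $T^{2y}=\ell^{2\eta}$. Multiply \eqref{jump} by $T$. With probability tending to one, the first term on the right has modulus $\ell^{2+o(1)}$, by \eqref{sizeG}. The second has modulus $\ell^{2\eta+o(1)}$, by \eqref{sizeW} and Lemmas \ref{edge} and \ref{normal}. If $\eta\neq1$, one of the two terms dominates. Thus $v_t(w)\to v(w)$ in probability for almost every $w$.

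{\em Uniform integrability.} Let $R\geq1$ be fixed. By \eqref{jump}, \eqref{sizeW}, \eqref{sizeG}, Lemma \ref{edge}(i) and Proposition \ref{moments}(ii),
$$\E|T\,G(t+hw)|^{1/2}\leq\ell^{O_R(1)}$$
for all non-real $w$ with $|w-i|\leq4R$. Hence $\E\,v_t^+(w)^2\ll_R1$ there. By \eqref{sizeG} we also have $\E\,v_t(i)^2\ll1$.

Now any subharmonic function $u$ on $|w-i|<4R$ satisfies
$$\int_{|w-i|<R}u^2\ll_Ru(i)^2+\int_{|w-i|<4R}(u^+)^2 .$$
Indeed, the sub-mean value inequality bounds $\mu=\sup_{|w-i|<3R}u^+$ in terms of the last integral. The function $\mu-u$ is non-negative and superharmonic on $|w-i|<3R$. By the Riesz decomposition, its $L^2$ norm on $|w-i|<R$ is $\ll_R\mu-u(i)$.

Therefore $\E\int_{|w-i|<R}v_t^2\ll_R1$. Together with convergence in probability, this proves the claim.

{\em Counting the zeros.} The distribution $\Delta v$ is twice the length measure on the line $\im w=-1$. So for $\phi\in C_c^\infty(\C)$, summing over the resonances $\rho$, we have
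$$\E\sum_\rho\phi\Big(\frac{\rho-t}h\Big)=\frac{\log\ell}{2\pi}\,\E\int v_t\,\Delta\phi=\frac{\log\ell}\pi\Big(\int_\R\phi(\xi-i)\,d\xi+o(1)\Big).$$
Take $\phi(w)=\phi_1(\re w)\phi_2(\im w)$ with $\phi_1,\phi_2\geq0$ and $\int\phi_1=1$. The two choices of $J$ give matching upper and lower bounds for the sum over $T\leq\re\rho\leq2T$. As $\log\ell/h=\ell$, we arrive at
$$\sum_{T\leq\re\rho\leq2T}\phi_2\Big(\frac{\im\rho}h\Big)=\frac{T\ell}\pi\big(\phi_2(-1)+o(1)\big).$$
The theorem follows on approximating indicator functions of intervals by $\phi_2$ from above and below. \qed

\section{Proof of Proposition \ref{moments}}\label{sec-moments}

This section uses none of the preceding results.

\subsection{The mean square}
By \eqref{hecke}, for $\re s>1$,
$$\theta_{d_j}E_s=\sum_{n\geq1}c_j(n)\,\nu_{j,n}^{-s},\qquad\nu_{j,n}=\frac{2n}{\sqrt{|d_j|}} .$$
The function $c_j/\kappa_{d_j}$ is multiplicative. It equals $2$ at powers of split primes, $1$ at ramified primes, and $0$ at all other prime powers. Let $X=T^{1/10}$. Since the split primes have density $\frac12$, the standard estimate for logarithmic means of multiplicative functions gives
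$$\Sigma_j:=\sum_{n\leq X}\frac{c_j(n)^2}{\nu_{j,n}}\asymp\prod_{\substack{p\leq X\\ p\text{ split}}}\Big(1+\frac4p\Big)\asymp\ell^2 .$$
The fields $k_j$ are distinct, so the $\nu_{j,n}$ are pairwise distinct. Their squares are rational numbers with bounded denominators. Hence any two of them, $\nu\neq\nu'$ with $\nu'\ll X$, satisfy
\begin{equation}\label{sep}
|\log(\nu/\nu')|\gg X^{-2}.
\end{equation}

Let $|a|=1$, and choose $j$ with $|a_j|\geq r^{-1/2}$. For $u\in[T,2T]$ put
$$F(s)=\sum_{l=1}^r\bar a_l\,\theta_{d_l}E_s,\qquad \Psi(s)=\sum_{n\leq X}c_j(n)\nu_{j,n}^{-s},\qquad\omega(s)=e^{(s-1/2-iu)^2/T}.$$
Then $|F(\frac12+it)|=|\ip{a,e(t)}|$. In $\re s\geq\frac12$ the function $F$ has polynomial growth, and its only possible pole is at $s=1$, where $\omega\ll e^{-T}$. In the integral
$$\frac1i\int_{(1/2)}F(s)\Psi(1-s)\omega(s)\,ds$$
we may therefore move the contour to $\re s=2$, with an error $O(1)$, and integrate term by term. A frequency $\nu$ of $F$ and a frequency $\nu'$ of $\Psi$ contribute the product of their coefficients times
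$$\sqrt{\pi T}\,(\nu\nu')^{-1/2}(\nu'/\nu)^{iu}\exp\big(-\tfrac14T\log^2(\nu/\nu')\big).$$
By \eqref{sep}, the terms with $\nu\neq\nu'$ add up to $O(1)$. So the integral equals $\sqrt{\pi T}\,\bar a_j\Sigma_j+O(1)$. In the same way,
$$\int_\R|\Psi(\tfrac12+it)|^2e^{-(t-u)^2/T}dt=\sqrt{\pi T}\,\Sigma_j+O(1).$$
The Cauchy--Schwarz inequality now gives
$$\int_\R|F(\tfrac12+it)|^2e^{-(t-u)^2/T}dt\gg T^{1/2}\ell^2 .$$
The range $t\notin I$ contributes $O(1)$. Integrating over $u\in[T,2T]$ proves (i).

\subsection{The moment of order $\frac12$}
We use the mean value theorem of Montgomery and Vaughan \cite{MV74}:
\begin{equation}\label{mvt}
\int_I\Big|\sum_nb_nn^{-it}\Big|^2dt\ll\sum_n|b_n|^2(T+n).
\end{equation}
Let $\gamma(s)=(\sqrt{|d|}/2\pi)^s\Gamma(s)$. The function $\gamma(s)\zeta_k(s)$ is invariant under $s\mapsto1-s$, and its only poles are at $0$ and $1$. Put
$$\Phi(s)=\frac1{2\pi i}\int_{(4)}\zeta_k(s+w)\frac{\gamma(s+w)}{\gamma(s)}\,e^{w^2}\frac{dw}w .$$
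Let $s=\frac12+y+it$ with $t\in I$. Moving the contour to $\re w=-4$ and applying the functional equation, we obtain
\begin{equation}\label{afe}
|\zeta_k(s)|\ll|\Phi(s)|+T^{-2y}|\Phi(1-s)|+1 .
\end{equation}
In what follows $s'$ denotes either $s$ or $1-s$. We put $y'=0$ in the first case and $y'=y$ in the second, so that $\re s'\geq\frac12-y'$. By Stirling's formula,
\begin{equation}\label{stirling}
|\gamma(s'+w)/\gamma(s')|\ll T^{\re w}e^{2|w|},\qquad0\leq\re w\leq4 .
\end{equation}

Write $\zeta_k(s)^{1/2}=\sum\beta(n)n^{-s}$. With $\xi=p^{-s}$, the Euler factors are $(1-\xi)^{-1}$, $(1-\xi^2)^{-1/2}$ and $(1-\xi)^{-1/2}$ at split, inert and ramified primes respectively. Hence $0\leq\beta(n)\leq1$. Now let $X=T\ell^{1/2}$, and decompose
$$\zeta_k=\Theta^2+\Xi,\qquad\Theta(s)=\sum_{n\leq X}\beta(n)n^{-s}.$$
The coefficients of $\Xi$ vanish for $n\leq X$, and are bounded by the divisor function $d(n)$. We split $\Phi$ accordingly.

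{\em The tail.} For $\re w=4$, \eqref{mvt} gives
$$\int_I|\Xi(s'+w)|^2dt\ll\sum_{n>X}d(n)^2n^{-8+2y'}\ll X^{-7+2y'}\ell^3 .$$
By \eqref{stirling} and Cauchy--Schwarz, the contribution of $\Xi$ to $\int_I|\Phi(s')|\,dt$ is
$$\ll T^{9/2}X^{-7/2+y'}\ell^{3/2}\ll TX^{y'} .$$

{\em The square.} For the term $\Theta^2$ we move the contour to $\re w=1/\ell$, crossing no poles. We have
$$\sum_{n\leq X}\frac{\beta(n)^2}n\ll\zeta_k(1+1/\ell)^{1/2}\ll\ell^{1/2},\qquad\sum_{n\leq X}\beta(n)^2\leq T\ell^{1/2}.$$
So \eqref{mvt} gives $\int_I|\Theta(s'+w)|^2dt\ll X^{2y'}T\ell^{1/2}$, uniformly in $\im w$. On the new contour $T^{\re w}=e$, and $\int|e^{w^2}|e^{2|w|}|dw/w|\ll\log\ell$.

Altogether
$$\int_I|\Phi(s')|\,dt\ll X^{2y'}T\ell^{1/2}\log\ell .$$
We insert this in \eqref{afe}. Since $(X/T)^{2y}=\ell^y\leq e$, part (ii) follows. \qed

\end{document}
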